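\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ip}[2]{\left\langle #1\,,\,#2\right\rangle}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bc}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\spr}{\operatorname{spr}}
\def\C{\mathcal C}
\def\H{\mathcal H}
\def\K{\mathcal K}
\def\L{\mathcal L}
\def\O{\mathcal O}

\begin{document}

\title[Monic dilations and spectral multiplicity]{Monic dilations and spectral multiplicity for representations of the Cuntz algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

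\begin{abstract}
Dutkay and Jorgensen asked which row coisometries dilate to monic representations of the Cuntz algebra $\O_N$. They showed that scalars do, as do the matrices attached to a Markov chain. We answer the question on every separable Hilbert space, by a zero--one law which determines the spectral multiplicity of the canonical abelian subalgebra. In finite dimensions we give an exact formula for the multiplicity in terms of two linear recurrent sequences, and we compute it in polynomial time, with no irreducibility or invertibility hypothesis. We also determine which finitely correlated representations lie in the universal representation. The irreducible ones among them are classified by their measures, which extends the classification of Markov representations. Unlike monicity, membership in the universal representation is undecidable.
\end{abstract}
\maketitle
\tableofcontents

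\section{Introduction}

A representation of the Cuntz algebra $\O_N$ \cite{Cu77} consists of $N$ isometries $S_i$ whose ranges split a Hilbert space $\H$ into orthogonal pieces. Repeating the splitting produces a projection valued measure on the space $\K_N$ of infinite words. The representation is called {\it monic} when this measure has multiplicity one. Since $\O_N$ is not of type I, its representations have to be studied family by family, and the monic ones form the family closest to measure theory. Dutkay and Jorgensen \cite{DJ14} proved that they are the representations by weighted composition operators on a space $L^2(\mu)$. They classified the examples coming from Markov measures, and constructed a universal representation containing all those with nonnegative weights. The theory was later extended to Cuntz--Krieger algebras \cite{BJ15} and to higher-rank graphs \cite{FGJKP20}.

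A representation is usually not given on an $L^2$ space, however. It is given as the dilation of operators $V_i$ on a smaller space $M$, with $\sum_iV_iV_i^*=1$. When $\dim M<\infty$ it is called {\it finitely correlated}, and its irreducibility and equivalence class can be read from the matrices $V_i$; see \cite{BJKW00, DKS01}, and \cite{BSW26} for recent developments. In \cite[Remark 3.13]{DJ14} it is asked which $V_i$ give monic representations. Two cases are settled there: $\dim M=1$, and a family of rank one matrices built from a Markov chain.

We answer this question, and we find the multiplicity $m$ also when it is not one. For any separable $M$, we attach a number $\delta(D)\in[0,1]$ to each finite dimensional subspace $D\subset M$. Its supremum over the subspaces of dimension $k$ is $1$ for $k\le m$ and $0$ for $k>m$. For $\dim M<\infty$ our main result reduces the problem to linear algebra. In the irreducible case it reads
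\begin{equation}\label{eqintro}
m=\lim_{n\to\infty}\frac{\sum_{|I|=n}\big(\tr V_I^*\rho V_I\big)^2}{\sum_{|I|=n}\tr\big((V_I^*\rho V_I)^2\big)},
\end{equation}
where $\rho$ is the density matrix with $\sum_iV_i^*\rho V_i=\rho$. The numerator and the denominator are coefficients of the $n$-th power of one matrix of size $(\dim M)^4$.

The closest earlier work concerns quantum trajectories, where monicity turns out to be the property called purification. Maassen and K\"ummerer \cite{MK06} proved that, in finite dimensions, purification fails exactly when there is a {\it dark subspace} of dimension at least two. Its relation to exterior powers and to rank one limits of products is in \cite{BFPP19}, and dark subspaces of maximal dimension are studied in \cite{BPS24}. Darkness of a given subspace can be tested on words of length at most $(\dim M)^2$ \cite{BAGG26}, but this leaves a search over all subspaces. Formula \eqref{eqintro} removes the search. In infinite dimensions, Girotti and Vitale \cite{GV25} found a necessary condition for purification to fail, and asked whether it is sufficient, possibly after a strengthening. Our zero--one law answers this for finite alphabets.

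The sections are arranged as follows. In section 2 we prove the zero--one law (Theorem \ref{th01}) and apply it to purification. In section 3 we prove the multiplicity formula (Theorem \ref{thmain}), deduce a test for monicity by two spectral radii (Corollary \ref{corspr}), and compute the multiplicity of every finitely correlated representation in polynomial time (Theorem \ref{thalg}). In section 4 we characterize the finitely correlated subrepresentations of the universal representation (Theorem \ref{thuniv}). We extend to them the classification of Markov representations (Corollary \ref{corclass}), and we show that no algorithm recognizes them (Theorem \ref{thund}).

\section{Spectral multiplicity and monic dilations}

Throughout, $N\ge2$, inner products are linear in the second variable, and $P_L$ is the orthogonal projection onto a subspace $L$. All Hilbert spaces are separable, except the universal one in section 4.

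\begin{definition}
Let $\bz_N=\{0,\dots,N-1\}$ and $\K_N=\bz_N^{\mathbb N}$. Let $\sigma$ be the left shift on $\K_N$. For a finite word $I=i_1\dots i_n$, possibly empty, put $|I|=n$, $\sigma_I(\omega)=I\omega$ and $\C(I)=\sigma_I(\K_N)$.

A representation of $\O_N$ on $\H$ is a family $(S_i)_{i\in\bz_N}$ with $S_i^*S_j=\delta_{ij}1$ and $\sum_iS_iS_i^*=1$. Put $S_I=S_{i_1}\cdots S_{i_n}$. There is a unique projection valued measure $P$ on $\K_N$ with $P(\C(I))=S_IS_I^*$, and it satisfies $S_iP(E)S_i^*=P(\sigma_iE)$. By the spectral theorem,
$$\H=\int^\oplus_{\K_N}\H(\omega)\,d\nu(\omega),$$
where $\nu$ is a probability measure with the same null sets as $P$, and $P(E)$ is multiplication by $\chi_E$. The {\it multiplicity} of the representation is the essential supremum of $\dim\H(\omega)$. It is one exactly when the algebra $\mathfrak A_N$ generated by the $S_IS_I^*$ has a cyclic vector, and then the representation is {\it monic}.
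\end{definition}

\begin{definition}
A {\it row coisometry} on a Hilbert space $M\ne\{0\}$ is a family $V=(V_i)_{i\in\bz_N}$ with $\sum_iV_iV_i^*=1$. We write
$$A_i=V_i^*,\qquad A_I=V_I^*=A_{i_n}\cdots A_{i_1},\qquad\text{so that}\quad\sum_{|I|=n}A_I^*A_I=1 .$$
By \cite{Pop89} and \cite[Theorem 5.1]{BJKW00}, there is a representation of $\O_N$ on a space $\H\supset M$, unique up to unitary equivalence, such that $S_i^*|_M=A_i$ and the increasing subspaces $\H_n=\bigoplus_{|I|=n}S_IM$ have dense union. We call it the {\it dilation} of $V$, and denote its multiplicity by $m(V)$.

A closed subspace $L\subset M$ is {\it invariant} if $A_iL\subset L$ for all $i$. If $L\neq\{0\}$, the operators $(A_i|_L)^*$ form a row coisometry, the {\it restriction} of $V$ to $L$. Its dilation is a subrepresentation of $\H$. We call $V$ {\it irreducible} if its only invariant subspaces are $\{0\}$ and $M$.

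Following \cite{MK06}, a subspace $D\subset M$ is {\it dark} if each $A_I|_D$ is a multiple, possibly zero, of an isometry. In that case $A_ID$ is either zero or dark of the same dimension.
\end{definition}

For $X=(x_1,\dots,x_k)\in\H^k$ put
$$\gamma(X)=\det\big(\ip{x_j}{x_l}\big)^{1/k}=\|x_1\wedge\dots\wedge x_k\|^{2/k},\qquad \Delta_n(X)=\sum_{|I|=n}\gamma(S_I^*X).$$
Sums of this type, and the martingale in the next proof, are used for matrices in \cite{BFPP19, BPS24}.

\begin{lemma}\label{lemdelta}
The sequence $\Delta_n(X)$ decreases to $\Delta(X):=\int\gamma(X(\omega))\,d\nu(\omega)$. The function $\Delta$ is continuous on $\H^k$, and
\begin{equation}\label{eqharm}
\Delta(X)=\sum_{|I|=n}\Delta(S_I^*X),\qquad(n\ge0).
\end{equation}
\end{lemma}

\begin{proof}
Let $G(\omega)$ be the Gram matrix of $X(\omega)$. The Gram matrix of $S_I^*X$ is $\int_{\C(I)}G\,d\nu$. By Minkowski's inequality $\det^{1/k}$ is superadditive on positive matrices, so $\Delta_n(X)$ decreases. Also $\Delta_n(X)=\int\det(G_n)^{1/k}d\nu$, where $G_n$ is the conditional expectation of $G$ given the first $n$ letters. The martingale $G_n$ converges to $G$ a.e.\ and in $L^1$, and $\det(G_n)^{1/k}\le\tr G_n$. Hence $\Delta_n(X)\to\Delta(X)$.

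Letting $p\to\infty$ in $\Delta_{n+p}(X)=\sum_{|I|=n}\Delta_p(S_I^*X)$ gives \eqref{eqharm}. As an infimum of continuous functions, $\Delta$ is upper semicontinuous. It is lower semicontinuous by Fatou's lemma, because a convergent sequence in $\H^k$ has an a.e.\ convergent subsequence.
\end{proof}

If $X$ is a basis of a subspace $D\subset M$, the number
$$\delta(D):=\frac{\Delta(X)}{\gamma(X)}=\lim_{n\to\infty}\sum_{|I|=n}\frac{\gamma(A_IX)}{\gamma(X)}\in[0,1]$$
depends only on $D$. For an orthonormal $X$, the traces of the Gram matrices of the $A_IX$, $|I|=n$, add up to $k$. By the equality case of the arithmetic-geometric mean inequality, $\delta(D)=1$ if and only if $D$ is dark.

\begin{theorem}\label{th01}
Let $V$ be a row coisometry on $M$ and let $k\ge1$ be an integer.
\begin{enumerate}
\item[(i)] If $k>m(V)$, then $\delta(D)=0$ for every $k$-dimensional $D\subset M$.
\item[(ii)] If $k\le m(V)$, then $\sup\{\delta(D):D\subset M,\ \dim D=k\}=1$.
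\end{enumerate}
In particular, the dilation of $V$ is monic if and only if
\begin{equation}\label{eqmonic}
\lim_{n\to\infty}\sum_{|I|=n}\|V_I^*x\wedge V_I^*y\|=0,\qquad(x,y\in M).
\end{equation}
\end{theorem}

\begin{proof}
If $k>m(V)$, then $\gamma(X(\omega))=0$ a.e.\ for every $X\in\H^k$. This proves (i).

If $k\le m(V)$, there are $k$ measurable fields which are orthonormal on a set of positive measure, so $\Delta(X)>0$ for some $X\in\H^k$. By continuity we may take $X\in\H_n^k$ for some $n$. Then $S_I^*X\in M^k$ for $|I|=n$, so by \eqref{eqharm} we may take $X\in M^k$. Let $\theta$ be the supremum in (ii). We have $\Delta\le\theta\gamma$ on $M^k$, both sides being zero on dependent families. Thus
$$\Delta(X)=\sum_{|I|=n}\Delta(A_IX)\le\theta\,\Delta_n(X)\longrightarrow\theta\,\Delta(X),$$
and $\theta=1$. The last assertion is the case $k=2$.
\end{proof}

We denote by $s_1(B)\ge s_2(B)\ge\cdots$ the singular values of a matrix $B$, followed by zeros.

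\begin{corollary}\label{cordark}
If $\dim M<\infty$, then $m=m(V)$ is the largest dimension of a dark subspace, and
\begin{equation}\label{eqdecay}
\lim_{n\to\infty}\sum_{|I|=n}s_{m+1}(A_I)^2=0.
\end{equation}
\end{corollary}

\begin{proof}
The supremum in (ii) is attained, by compactness. For $k=m+1$ we have $s_k(B)^2\le\|\wedge^kB\|^{2/k}\le c\sum_X\gamma(BX)$, where $X$ runs over the $k$-element subsets of an orthonormal basis and $c$ depends only on $\dim M$. Now use (i).
\end{proof}

A {\it state} is a positive operator $\rho$ on $M$ of trace one. Put $\rho_I=A_I\rho A_I^*$, and let $\mu_\rho$ be the probability measure with $\mu_\rho(\C(I))=\tr\rho_I$. On a cylinder $\C(I)$ of length $n$ and positive measure, put $g_n=1-\tr(\rho_I^2)/(\tr\rho_I)^2$. This is a bounded supermartingale \cite{MK06, GV25}. One says that $V$ {\it purifies} if $g_n\to0$, $\mu_\rho$-a.e., for every state $\rho$.

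\begin{corollary}\label{corpur}
For any row coisometry $V$, the following are equivalent:
\begin{enumerate}
\item[(i)] The dilation of $V$ is not monic.
\item[(ii)] $V$ does not purify.
\item[(iii)] For every $\epsilon>0$ there are a two-dimensional $D\subset M$ and scalars $t_I$ such that $\sum_{|I|=n}\|P_DA_I^*A_IP_D-t_IP_D\|\le\epsilon$ for all $n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Write $\rho=\sum_jx_jx_j^*$. Then
$$e_n:=\int\sqrt{g_n}\,d\mu_\rho=\sum_{|I|=n}\Big(\sum_{j,l}\|A_Ix_j\wedge A_Ix_l\|^2\Big)^{1/2}.$$
For every $p$, the Schwarz inequality gives
$$\Delta_n(x_1,x_2)\le e_n\le\sum_{j,l\le p}\Delta_n(x_j,x_l)+\Big(2\sum_{j>p}\|x_j\|^2\Big)^{1/2}.$$
Since $g_n$ converges a.e., purification is equivalent to \eqref{eqmonic}. So (i) is equivalent to (ii).

Let $X$ be an orthonormal basis of a two-dimensional $D$, and let $t_I\pm r_I$, $r_I\ge0$, be the eigenvalues of $P_DA_I^*A_I|_D$. Then $r_I$ is the distance from this operator to the scalars, $\sum_{|I|=n}t_I=1$, and $\Delta_n(X)=\sum_{|I|=n}(t_I^2-r_I^2)^{1/2}$. With $R_n=\sum_{|I|=n}r_I$ we get
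$$1-R_n\le\Delta_n(X)\le(1-R_n^2)^{1/2}.$$
So (iii) says that $\sup_D\delta(D)=1$, which is (i) by Theorem \ref{th01}.
\end{proof}

\begin{remark}
The necessary condition of \cite{GV25} asks for a sequence of subspaces along which the term in (iii) tends to zero for each fixed word $I$. It is not sufficient. Take $M=L^2(\K_N)$ with Haar measure, and $V_if=\sqrt N\chi_{\C(i)}(f\circ\sigma)$. This is a monic representation and is its own dilation. On the span of $1$ and $\omega\mapsto\exp(2\pi\sqrt{-1}\,\omega_j/N)$, the compression of $A_I^*A_I$ is scalar whenever $|I|<j$. So the uniformity in $n$ in (iii) cannot be dropped.
\end{remark}

\section{Finitely correlated representations}

From now on $d=\dim M<\infty$. We write $x_n\asymp y_n$ if each side is bounded by a constant multiple of the other.

\subsection{A formula for the multiplicity}

The sums in Theorem \ref{th01} contain roots, and they have exponentially many terms. We replace them by sums of polynomials of degree four in $A_I$, which satisfy linear recurrences. Such sums are used in \cite{PV17, FLS17} to decide other properties of matrix semigroups. The quotient $b_n/a_n$ defined below is familiar from the replica method for monitored quantum systems; see e.g.\ \cite{BCA20}. The replacement weights each word by the square of its probability, so the dominant words may be atypical for $\mu_\rho$. We must show that they still detect $m(V)$.

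\begin{definition}
Let $\Phi(X)=\sum_iA_iXA_i^*$ and $\Phi^*(X)=\sum_iA_i^*XA_i$. A state $\rho$ is {\it stationary} if $\Phi(\rho)=\rho$. Such states exist by Brouwer's theorem. Put
$$a_n(\rho)=\sum_{|I|=n}(\tr\rho_I)^2,\qquad b_n(\rho)=\sum_{|I|=n}\tr(\rho_I^2).$$
\end{definition}

The first lemma is standard.

\begin{lemma}\label{lemstat}
The range of a stationary state is an orthogonal sum of minimal invariant subspaces. If $V$ is irreducible, it has a unique stationary state, this state is invertible, and the fixed points of $\Phi^*$ are the scalars.
\end{lemma}

\begin{proof}
Since $A_i\rho A_i^*\le\rho$, the range of $\rho$ is invariant, and we may assume it is $M$. Let $L$ be invariant and $Q=1-P_L$. The positive contraction $\Phi^*(Q)$ vanishes on $L$, so $\Phi^*(Q)\le Q$. As $\tr\rho(Q-\Phi^*(Q))=0$, equality holds. Thus $\Phi^*(P_L)=P_L$, and $L^\perp$ is invariant. The first claim follows by induction.

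Let $V$ be irreducible, so that $\rho$ is invertible. If $Y=Y^*=\Phi(Y)$, take the least $t$ with $t\rho-Y\ge0$. This is a singular positive fixed point of $\Phi$, hence zero. So $\ker(1-\Phi)=\bc\rho$, and $\ker(1-\Phi^*)$ is one-dimensional too.
\end{proof}

The next lemma is the main step. Normalizing by a positive eigenfunction is a device used by Guivarc'h and Le Page \cite{GL16} for strongly irreducible proximal semigroups of invertible matrices. See the introduction of \cite{BPS24} for extensions of their work to singular matrices in the proximal case, which is $m=1$.

\begin{lemma}\label{lemgap}
Suppose that $M$ is an orthogonal sum of minimal invariant subspaces, and let $m=m(V)$. There is $\lambda>0$ such that
$$\sum_{|I|=n}\|A_I\|^4\asymp\lambda^n,\qquad\sum_{|I|=n}s_{m+1}(A_I)^4=o(\lambda^n).$$
\end{lemma}

\begin{proof}
For a function $h$ on positive matrices put $(\L h)(X)=\sum_ih(A_iXA_i^*)$.

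Suppose first that $V$ is irreducible. Let $\mathcal Q$ be the convex hull of the quadratic forms $X\mapsto(\tr YX)^2$, where $Y$ is a state. This set is compact, $h(1)=1$ for $h\in\mathcal Q$, and $h\mapsto(h+\L h)/(1+\L h(1))$ maps $\mathcal Q$ into itself. A fixed point satisfies $\L h=\lambda h$ with $\lambda=\L h(1)$. Write $h(X)=\sum_jc_j(\tr Y_jX)^2$ with $c_j>0$, and let $L=\bigcap_j\ker Y_j\ne M$. For $X\ge0$, we have $h(X)=0$ exactly when $\ran X\subset L$. The equation $\L h=\lambda h$ now shows that $L$ is invariant, so $L=\{0\}$. Therefore $\lambda>0$ and
\begin{equation}\label{eqh}
\L h=\lambda h,\qquad h(X)\asymp(\tr X)^2,\qquad(X\ge0).
\end{equation}
In particular $\sum_{|I|=n}\|A_I\|^4\asymp\L^nh(1)=\lambda^n$.

In general $M=\bigoplus_aM_a$, and each summand has such a pair $h_a,\lambda_a$. Let $\lambda=\max_a\lambda_a$. The first estimate follows. Let $M'$ be the sum of the $M_a$ with $\lambda_a=\lambda$, and let $h(X)$ be the sum of the corresponding $h_a(P_{M_a}XP_{M_a})$. The projections $P_{M_a}$ commute with the $A_i$, so \eqref{eqh} holds for positive $X$ supported on $M'$. For such $X$ put
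$$f_n(X)=\lambda^{-n}\sum_{|I|=n}s_{m+1}(A_IXA_I^*)^2,\qquad f=\limsup_nf_n .$$
The function $s_{m+1}$ is $1$-Lipschitz, and $s_{m+1}(BXB^*)\le\|B\|^2s_{m+1}(X)$. By the first estimate, the $f_n$ are uniformly Lipschitz on bounded sets, so $f$ is continuous, and
\begin{equation}\label{eqf}
f(X)\le c\,s_{m+1}(X)^2
\end{equation}
for a constant $c$. Also $\lambda f_{n+1}=\L f_n$, whence $\lambda f\le\L f$.

The quotient $f/h$ is continuous and homogeneous of degree zero. Let $\kappa$ be its maximum, attained at a state $X_0$, and put $X_I=A_IX_0A_I^*$. Then
$$\kappa\lambda^nh(X_0)=\lambda^nf(X_0)\le\sum_{|I|=n}f(X_I)\le\kappa\sum_{|I|=n}h(X_I)=\kappa\lambda^nh(X_0).$$
Hence $f(X_I)=\kappa h(X_I)$ for {\it every} word $I$. Suppose $\kappa>0$. By \eqref{eqh} and \eqref{eqf} there is a constant $c'$ with
$$\tr X_I\le c's_{m+1}(X_I)\le c's_{m+1}(A_I)^2\quad\text{for all }I.$$
Sum over $|I|=n$. The left side gives $1$, and the right side tends to $0$ by \eqref{eqdecay}. This contradiction shows that $\kappa=0$.

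Now $f(P_{M'})=0$ means that $\sum_{|I|=n}s_{m+1}(A_IP_{M'})^4=o(\lambda^n)$. Finally, $s_{m+1}(A_I)\le s_{m+1}(A_IP_{M'})+\|A_I(1-P_{M'})\|$, and the fourth powers of the last term add up to $o(\lambda^n)$ by the choice of $M'$.
\end{proof}

\begin{theorem}\label{thmain}
For every row coisometry $V$ on a finite dimensional space,
$$m(V)=\max_{\rho\ \mathrm{stationary}}\ \limsup_{n\to\infty}\frac{a_n(\rho)}{b_n(\rho)}.$$
If $V$ is irreducible and $\rho$ is its stationary state, then
$$m(V)=\lim_{n\to\infty}\frac{a_n(\rho)}{b_n(\rho)}=\inf_{n}\frac{a_n(\rho)}{b_n(\rho)}.$$
\end{theorem}

\begin{proof}
Put $m=m(V)$. Let $\mathcal D$ be the convex hull of the states $P_D/m$, where $D$ is dark of dimension $m$. It is compact, and nonempty by Corollary \ref{cordark}. Since $A_IP_DA_I^*$ is a nonnegative multiple of $P_{A_ID}$, each map $X\mapsto A_IXA_I^*$ sends $\mathcal D$ into the cone over $\mathcal D$. As $\Phi$ preserves the trace, it maps $\mathcal D$ into itself, and has a fixed point $\rho\in\mathcal D$. The elements of $\mathcal D$ have norm at most $1/m$. So $\|\rho_I\|\le\tr\rho_I/m$, and $\tr(\rho_I^2)\le(\tr\rho_I)^2/m$. For this stationary state,
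\begin{equation}\label{eqlower}
a_n(\rho)\ge m\,b_n(\rho),\qquad(n\ge0).
\end{equation}

Now let $\rho$ be any stationary state. We claim that $\limsup_n a_n(\rho)/b_n(\rho)\le m$. Restricting $V$ to $\ran\rho$ does not increase the multiplicity, so we may assume that $\rho$ is invertible. By Lemma \ref{lemstat} we can apply Lemma \ref{lemgap}, and $a_n(\rho)\asymp b_n(\rho)\asymp\lambda^n$. The Schwarz inequality for the $m$ largest eigenvalues of $\rho_I$ gives
$$\tr\rho_I\le\big(m\tr(\rho_I^2)\big)^{1/2}+d\,s_{m+1}(A_I)^2 .$$
Taking $\ell^2$ norms over $|I|=n$, we obtain
$$a_n(\rho)^{1/2}\le\big(m\,b_n(\rho)\big)^{1/2}+o(\lambda^{n/2}).$$
This proves the claim, and with \eqref{eqlower} the first formula. If $V$ is irreducible, its only stationary state satisfies both \eqref{eqlower} and the claim.
\end{proof}

We write $\spr$ for the spectral radius, and a bar for the complex conjugate of a matrix.

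\begin{corollary}\label{corspr}
An irreducible $V$ has a monic dilation if and only if
$$\spr\Big(\sum_i(\wedge^2V_i)\otimes\overline{(\wedge^2V_i)}\Big)<\spr\Big(\sum_iV_i\otimes V_i\otimes\overline{V_i}\otimes\overline{V_i}\Big).$$
\end{corollary}

\begin{proof}
For any matrices $B_i$, the spectral radius of $\sum_iB_i\otimes\overline{B_i}$ is that of the positive map $X\mapsto\sum_iB_iXB_i^*$, which is $\lim_n(\sum_{|I|=n}\|B_I\|^2)^{1/n}$. So the right side is $\lambda$. The sequence $w_n=\sum_{|I|=n}\|\wedge^2A_I\|^2$ is submultiplicative, so the left side is $\lim_nw_n^{1/n}=\inf_nw_n^{1/n}$; it is read as $0$ if $d=1$. Thus the inequality holds if and only if $w_n=o(\lambda^n)$. Since $\rho$ is invertible,
$$a_n(\rho)-b_n(\rho)=2\sum_{|I|=n}\tr(\wedge^2\rho_I)\asymp w_n,\qquad b_n(\rho)\asymp\lambda^n.$$
Now apply Theorem \ref{thmain}.
\end{proof}

Let $\Gamma$ be the closure of the semigroup $\{tA_I:t\ge0,\ I\text{ a finite word}\}$. The least rank of a nonzero element of $\Gamma$ is called the {\it proximal dimension}. In terms of dark subspaces, the next statement is essentially known; compare \cite[Proposition A.1]{BFPP19} and \cite{BPS24}.

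\begin{proposition}\label{prprox}
If $V$ is irreducible, the proximal dimension is $m=m(V)$, and every element of $\Gamma$ of rank $m$ has dark range.
\end{proposition}

\begin{proof}
The dark subspaces of dimension $m$ span an invariant subspace, hence span $M$. So a nonzero $R\in\Gamma$ is nonzero on one of them, say $D$. Every element of $\Gamma$, in particular each $A_IR$, is a multiple of an isometry on $D$. Hence $RD$ is dark of dimension $m$. Thus $R$ has rank at least $m$, and in case of equality its range is $RD$.

Since $\sum_{|I|=n}\|A_I\|^2\ge1$, \eqref{eqdecay} gives a sequence of words with $s_{m+1}(A_I)/\|A_I\|\to0$. A limit point of $A_I/\|A_I\|$ has rank at most $m$.
\end{proof}

\begin{example}
Let $V_i=U_i/\sqrt N$, where the unitaries $U_i$ generate the $d\times d$ matrices. Then $V$ is irreducible, $\rho=1/d$ and $a_n/b_n=d$. So every finite multiplicity occurs for an irreducible $V$, with $\mu_\rho$ the Haar measure of $\K_N$.
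\end{example}

\subsection{Kusuoka measures}

We now assemble a general $V$ from irreducible pieces. The decomposition in Proposition \ref{prblocks}(i) is due to Davidson, Kribs and Shpigel \cite{DKS01}. The measures below, and their ergodicity, go back to Kusuoka \cite{Kus89}; see also \cite{Mor18}. We include the short proofs.

\begin{definition}
The {\it Kusuoka measure} of an irreducible $V$ is $\mu_\rho$, where $\rho$ is the stationary state. For a general $V$, choose a maximal family $M_1,\dots,M_s$ of pairwise orthogonal minimal invariant subspaces. The restrictions of $V$ to them are the {\it blocks} of $V$. For the $a$-th block we denote the dimension, Kusuoka measure, dilation, projection valued measure and multiplicity by $d_a$, $\mu_a$, $\H^a$, $P^a$ and $m_a$.
\end{definition}

\begin{lemma}\label{lemcone}
Let $C\subset\H$ be closed and invariant under the $S_i^*$ and under multiplication by positive numbers. If $C$ contains a nonzero vector, so does $C\cap M$.
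\end{lemma}

\begin{proof}
For a unit vector $x\in C$ we have $\sum_{|I|=n}\|S_I^*x\|^2=1$ and
$$\sum_{|I|=n}\operatorname{dist}(S_I^*x,M)^2=\operatorname{dist}(x,\H_n)^2\to0 .$$
So some sequence of unit vectors $S_I^*x/\|S_I^*x\|$ approaches $M$. The unit sphere of $M$ is compact, so a subsequence converges to a unit vector in $C\cap M$.
\end{proof}

\begin{proposition}\label{prblocks}
With this notation:
\begin{enumerate}
\item[(i)] $\H=\bigoplus_a\H^a$, and each $\H^a$ is irreducible.
\item[(ii)] The measure $\mu_a$ is $\sigma$-invariant and ergodic, and $\dim\H^a(\omega)=m_a$ for $P^a$-almost every $\omega$.
\item[(iii)] If $\mu_a$ and $\mu_b$ agree on the cylinders of length $d_a^2+d_b^2$, they are equal, and $P^a$, $P^b$ have the same null sets. Otherwise $P^a$ and $P^b$ are carried by disjoint sets, and so are $\mu_a$ and $\mu_b$.
\item[(iv)] $m(V)=\max_a\sum_{b:\,\mu_b=\mu_a}m_b$.
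\end{enumerate}
In particular, the dilation of $V$ is monic if and only if the $\mu_a$ are distinct and every block satisfies the inequality in Corollary \ref{corspr}.
\end{proposition}

\begin{proof}
The spaces $\H^a$ are reducing and pairwise orthogonal. If the complement of their sum were nonzero, it would meet $M$ by Lemma \ref{lemcone}, against maximality. By the same lemma, a nonzero reducing subspace of $\H^a$ meets $M_a$. It then contains $M_a$ and equals $\H^a$. This proves (i).

For (ii) we work in $\H^a$. A projection $Q$ with $Q=\sum_iS_iQS_i^*$ commutes with the $S_i$, so it is $0$ or $1$. This applies to $P^a(E)$ when $\sigma^{-1}E=E$. The measure $\mu_a(E)=\tr(\rho P^a(E))$ is invariant because $\rho$ is stationary, and is therefore ergodic. Next let $Q_k=P^a(\{\omega:\dim\H^a(\omega)=k\})$. The operator $S_i$ is a unitary onto $P^a(\C(i))\H^a$ which carries $P^a(E)$ to $P^a(\sigma_iE)$. By uniqueness of the multiplicity function, $S_iQ_kS_i^*=Q_kP^a(\C(i))$. Summing over $i$ shows that $Q_k$ is $0$ or $1$.

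For (iii), let $\rho,\rho'$ be the two stationary states. The spans of the matrices $\rho_I\oplus\rho'_I$, $|I|\le n$, increase with $n$, and are constant from the first repetition on. They lie in a space of dimension $d_a^2+d_b^2$. So if the difference of the two traces vanishes up to this length, it always vanishes. Since $\rho$ is invertible and the $S_IM_a$ span $\H^a$, we have $P^a(E)=0$ if and only if $\mu_a(\sigma_I^{-1}E)=0$ for all $I$. This settles the first case.

Let $E_a$ be the set of $\omega$ in which every word $I$ has frequency $\mu_a(\C(I))$. Then $\sigma^{-1}E_a=E_a$, and $\mu_a(E_a)=1$ by the ergodic theorem, so $P^a(E_a)=1$. If $\mu_a\ne\mu_b$, the sets $E_a$ and $E_b$ are disjoint. This proves (iii), and (iv) follows by adding multiplicity functions.
\end{proof}

\subsection{Computing the multiplicity}

The input consists of matrices over a number field $K\subset\bc$ closed under conjugation, for example the Gaussian rationals. The field is part of the input. It is given by the coefficients of the minimal polynomial of a generator, and a rational rectangle isolating that generator. We use that the following take polynomial time \cite{Len92, BPR06}: linear algebra over $K$, determinants and factorization in $K[t]$, adjoining a bounded number of roots of polynomials, and isolating and comparing real roots.

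\begin{theorem}\label{thalg}
The multiplicity $m(V)$ of an arbitrary row coisometry on $\bc^d$ with entries in $K$ can be computed in time polynomial in the length of the input. In particular, monicity of the dilation is decidable in polynomial time.
\end{theorem}

\begin{proof}
We compute the terms in Proposition \ref{prblocks}(iv).

{\it Step 1.} The Ces\`aro limit $\Pi$ of the powers of $\Phi$ is the projection onto $\ker(1-\Phi)$ along $\ran(1-\Phi)$, so it is found by linear algebra. Let $M_0=\ran\Pi(1)$. Every stationary state satisfies $\rho=\Pi(\rho)\le\Pi(1)$, so $M_0$ contains every minimal invariant subspace. By Lemma \ref{lemstat}, $M_0=\bigoplus_aM_a$ for a maximal family as above.

{\it Step 2.} If a nonzero $W:M_a\to M_b$ intertwines the $A_i$, it is onto, and $W^*W$ is fixed by the map $\Phi^*$ of the block $M_a$. So $W$ is a multiple of a unitary. Collecting equivalent blocks gives $M_0=L_1\oplus\dots\oplus L_q$, where each $L_j$ is unitarily of the form $M_a\otimes\bc^k$, with $A_i$ acting on the first factor. By the density theorem, the center of the unital algebra generated by the $A_i|_{M_0}$ is spanned by the projections $P_{L_j}$.

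Find a basis of this algebra by starting from $1$, multiplying by the generators, and keeping only the products which enlarge the span. Then solve for a basis $z_1,\dots,z_q$ of its center. The element $\sum_lt^lz_l$ takes the same value on two given spaces $L_j$ for at most $q$ values of $t$. So for some integer $0\le t\le q^3$ it has $q$ distinct eigenvalues, and its eigenspaces are the $L_j$. Thus $P_{L_j}$ is computed over $K(\theta,\bar\theta)$, where $\theta$ is the corresponding eigenvalue. Below we use at most two of the $L_j$ at a time, so the fields have degree at most $d^4$ over $K$.

{\it Step 3.} For $L_j=M_a\otimes\bc^k$, the state $\rho=\Pi(P_{L_j})/\dim L_j$ is the tensor product of the stationary state of $M_a$ with $1/k$. So $\mu_\rho=\mu_a$, and $a_n(\rho)/b_n(\rho)\to km_a$ by Theorem \ref{thmain}. Let $F$ be the flip on $M\otimes M$, and let $\Phi_2(Y)=\sum_i(A_i\otimes A_i)Y(A_i\otimes A_i)^*$. Then
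\begin{align*}
\alpha(t)&:=\sum_na_n(\rho)t^n=\tr\big((1-t\Phi_2)^{-1}(\rho\otimes\rho)\big),\\
\beta(t)&:=\sum_nb_n(\rho)t^n=\tr\big(F\,(1-t\Phi_2)^{-1}(\rho\otimes\rho)\big)
\end{align*}
are rational functions of degree at most $d^4$, given by Cramer's rule. Since $a_n(\rho)\asymp b_n(\rho)\asymp\lambda_a^n$, the least positive pole of $\alpha$ is $t_0=1/\lambda_a$, and both series diverge there. Hence $\alpha(t)/\beta(t)\to km_a$ as $t\uparrow t_0$. So $km_a$ is the unique integer $r\in\{1,\dots,d\}$ such that $t_0$ is a root of the reduced numerator of $\alpha/\beta-r$.

{\it Step 4.} Let $\rho,\rho'$ be the states attached to two of the $L_j$. Find a basis of the span of all $\rho_I\oplus\rho_I'$ by the procedure in Step 2, and compare the two traces on this basis. This is Tzeng's test \cite{Tze92}, and it decides whether $\mu_\rho=\mu_{\rho'}$. Add the numbers from Step 3 within each class of equal measures. The largest sum is $m(V)$.
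\end{proof}

By Corollaries \ref{cordark} and \ref{corpur}, the algorithm also decides purification and finds the largest dimension of a dark subspace. It applies to matrix semigroups as well. For monoids of zero-one matrices, a polynomial time computation of the minimum rank is given in \cite{KR25}.

\begin{corollary}\label{corsemi}
Let $B_i$, $i\in\bz_N$, be matrices over $K$, not all zero, with no common invariant subspace in $\bc^d$ other than $\{0\}$ and $\bc^d$. Their proximal dimension can be computed in polynomial time.
\end{corollary}

\begin{proof}
Let $\Psi(Q)=\sum_iB_i^*QB_i$. Brouwer's theorem, applied to the trace normalization of $Q+\Psi(Q)$, gives a state $Q$ with $\Psi(Q)=\kappa Q$. Its kernel is invariant, so $Q>0$ and $\kappa>0$. For the inner product $\ip{x}{Qy}$, the operators $A_i=\kappa^{-1/2}B_i$ are the adjoints of an irreducible row coisometry. Hence $\kappa$ is the largest real eigenvalue of $\Psi$, and by Lemma \ref{lemstat} its eigenspace is $\bc Q$. So both can be computed. The preceding algorithm uses adjoints but no orthonormal basis, so it runs over $K(\sqrt\kappa)$ with this inner product. Now use Proposition \ref{prprox}.
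\end{proof}

\section{The universal representation}

We recall what is needed from \cite{DJ14}.

\begin{definition}
By \cite[Theorem 2.7]{DJ14} and its proof, a cyclic vector for $\mathfrak A_N$ identifies a monic representation with one of the form $S_if=f_i(f\circ\sigma)$ on $L^2(\mu)$, and the vector becomes the function $1$. We call the representation {\it nonnegative} if this can be done with all $f_i\ge0$.

The Hilbert space $\H(\K_N)$ consists of the symbols $f\sqrt{d\mu}$, where $\mu$ is a finite Borel measure and $f\in L^2(\mu)$. One identifies $f\sqrt{d\mu}$ with $f\sqrt{d\mu/d\eta}\sqrt{d\eta}$ when $\mu\ll\eta$. For fixed $\mu$ the symbols form an isometric copy $\L^2(\mu)$ of $L^2(\mu)$, and every sequence of vectors lies in one such subspace. The {\it universal representation} is
$$S_i^u(f\sqrt{d\mu})=(f\circ\sigma)\sqrt{d(\mu\circ\sigma_i^{-1})}.$$
By \cite[Propositions 4.2 and 4.8]{DJ14}, it contains every nonnegative representation, its projection $P(E)$ is multiplication by $\chi_E$, and
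\begin{equation}\label{equadj}
S_i^{u*}\sqrt{d\mu}=\sqrt{d\mu'},\qquad\text{where }\mu'(E)=\mu(\sigma_iE).
\end{equation}
The vectors $\sqrt{d\mu}$ form a closed cone $\H_+$, on which all inner products are nonnegative.
\end{definition}

\begin{definition}
An irreducible $V$ is {\it positive} if there are nonzero $u,v\in M$ with $\ip{v}{A_Iu}\ge0$ for all finite words $I$.
\end{definition}

For example, an irreducible $V$ with nonnegative matrix entries is positive. The next proof shows that positivity already forces multiplicity one. The analogous fact for irreducible groups preserving a cone is in \cite{Ben00}.

\begin{theorem}\label{thuniv}
For a row coisometry $V$ on a finite dimensional space, the following are equivalent:
\begin{enumerate}
\item[(i)] The dilation of $V$ is a nonnegative monic representation.
\item[(ii)] The dilation of $V$ embeds in the universal representation.
\item[(iii)] The blocks of $V$ are positive and their Kusuoka measures are distinct.
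\end{enumerate}
\end{theorem}

\begin{proof}
We recalled that (i) implies (ii). Assume (ii). The separable space $\H$ lies in some $\L^2(\eta)$ and is invariant under all $P(E)$. So $\H=\L^2(\mu)$, where $\mu$ is the restriction of $\eta$ to a Borel set. The vector $\sqrt{d\mu}$ is cyclic for $\mathfrak A_N$, and $f_i\sqrt{d\mu}=S_i^u\sqrt{d\mu}\in\H_+$. This proves (i), and the $\mu_a$ are distinct by Proposition \ref{prblocks}. The same argument shows that each $\H^a\cap\H_+$ is nonzero. By \eqref{equadj} and Lemma \ref{lemcone}, there is a nonzero $u\in M_a\cap\H_+$. Then $\ip{u}{A_Iu}\ge0$ for all $I$, which proves (iii).

Assume (iii). By Proposition \ref{prblocks}(iii), embeddings of different $\H^a$ have orthogonal ranges. So it is enough to prove (ii) for an irreducible positive $V$. Let $C$ be the closed convex cone generated by the vectors $A_Iu$. It spans $M$, and $\Gamma C\subset C$. For $x\ne0$ the vectors $A_Jx$, $|J|<d$, span $M$. So the linear functional
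$$\ell(x)=\sum_{|J|<d}\ip{v}{A_Jx}$$
is strictly positive on $C\setminus\{0\}$, and $\ell(x)\ge c\|x\|$ on $C$ for some $c>0$.

We first prove that $m(V)=1$. By Proposition \ref{prprox}, some $R\in\Gamma$ has a dark range $D$ of dimension $m(V)$. Let $G$ be the closure of the set of unitaries of $D$ which are restrictions of elements of $\Gamma$. It is a compact semigroup of unitaries, hence a group, and it preserves $C\cap D$. Each $RA_I|_D$ is a multiple of an element of $G$. By Burnside's theorem the $A_I$ span all operators on $M$, so $G$ spans all operators on $D$. Take a nonzero $x\in RC\subset C\cap D$ and let $\bar x=\int_Ggx\,dg$. Then $\ell(\bar x)>0$ and $G$ fixes $\bar x$. So the line $\bc\bar x$ is invariant under every operator on $D$, and $\dim D=1$.

Next, with $c'=1+2\|\ell\|/c$, we claim that
\begin{equation}\label{eqangle}
\big|\,\|x\|\|y\|-\ip xy\big|\le c'\|x\wedge y\|,\qquad(x,y\in C).
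\end{equation}
We may take $x,y$ of norm one. Write $y=\zeta x+w$ with $\zeta=\ip xy$, so that $\epsilon:=\|w\|=\|x\wedge y\|$ and $1-|\zeta|\le\epsilon$. The number $t=\ell(y)/\ell(x)$ is positive, and $|\zeta-t|\le\epsilon\|\ell\|/c$. Thus
$$|1-\zeta|\le(1-|\zeta|)+\big||\zeta|-t\big|+|t-\zeta|\le c'\epsilon,$$
as claimed.

Put $\nu_x(E)=\ip{x}{P(E)x}$. Apply \eqref{eqangle} to $A_Ix$ and $A_Iy$, and sum over $|I|=n$. By \eqref{eqmonic}, for $x,y\in C$,
$$\ip xy=\lim_n\sum_{|I|=n}\sqrt{\nu_x(\C(I))\,\nu_y(\C(I))}=\ip{\sqrt{d\nu_x}}{\sqrt{d\nu_y}}.$$
The last equality is the martingale argument of Lemma \ref{lemdelta}, applied to the diagonal matrix of the two densities. So the map $x\mapsto\sqrt{d\nu_x}$ on $C$ extends to a linear isometry $W:M\to\H(\K_N)$. Since $\nu_{A_ix}(E)=\nu_x(\sigma_iE)$, \eqref{equadj} gives $S_i^{u*}W=WA_i$. By uniqueness of the dilation, the subrepresentation generated by $WM$ is the dilation of $V$.
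\end{proof}

\begin{corollary}\label{corclass}
Let $V$ and $V'$ be irreducible and positive, of dimensions $d$ and $d'$. If their Kusuoka measures agree on the cylinders of length $d^2+d'^2$, then $V$ and $V'$ are unitarily equivalent. Otherwise the measures are mutually singular and the dilations are disjoint.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prblocks}(iii) to $V\oplus V'$. In the second case the projection valued measures are carried by disjoint sets, so every intertwiner is zero. In the first case, embed the dilations as $\L^2(\eta)$ and $\L^2(\eta')$. The measures $\eta$ and $\eta'$ have the same null sets, so these subspaces coincide. By Lemma \ref{lemcone} the copies of $M$ and $M'$ intersect nontrivially, and by irreducibility they are equal.
\end{proof}

\begin{example}
Let $T$ be an irreducible stochastic $N\times N$ matrix, zero entries allowed. Let $w_i=(\sqrt{T_{ik}})_k$, and define $A_ix=x_iw_i$ on the span of the $w_i$ in $\bc^N$. Since $A_jw_i=\sqrt{T_{ij}}\,w_j$, this family is irreducible and positive. If $p$ is the invariant probability vector of $T$, the stationary state is $\sum_ip_iw_iw_i^*$, and the Kusuoka measure is the Markov measure of $(T,p)$. So Proposition \ref{prblocks} and Corollary \ref{corclass} contain the irreducibility and disjointness theorems \cite[Theorems 3.6 and 3.9]{DJ14}.
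\end{example}

\begin{example}
Let $Q_j$, $j\in\bz_3$, be the projection of $\bc^2$ onto the real unit vector at angle $2\pi j/3$, and let $V_j=(1+2Q_j)/\sqrt{15}$. This irreducible row coisometry gives Kusuoka's measure on the Sierpi\'nski gasket. Taking powers shows that $Q_j\in\Gamma$, so the dilation is monic. But $Q_0Q_1Q_2Q_0=-\frac18Q_0$. If $V$ were positive, the cone $C$ in the proof of Theorem \ref{thuniv} would contain both $x$ and $-x/8$ for some $x\neq0$, which is impossible. So this monic representation is not contained in the universal one.
\end{example}

Theorem \ref{thalg} has no analogue for the conditions of Theorem \ref{thuniv}. Protasov \cite{Pro10} showed that the existence of a common invariant cone is undecidable for four matrices. We need a version for two matrices which are irreducible and have a monic dilation.

\begin{theorem}\label{thund}
Fix $N\ge2$. No algorithm decides, for an irreducible row coisometry with real algebraic entries and monic dilation, whether the dilation embeds in the universal representation.
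\end{theorem}

\begin{proof}
By \cite{BC03}, it is undecidable whether a rational probabilistic automaton on two letters accepts some word with probability strictly greater than a given rational threshold. Subtract the acceptance probability from the threshold. It follows that, for rational matrices $B_0,B_1$ and rational vectors $u,v$, it is undecidable whether
$$f(J)=v^TB_{j_n}\cdots B_{j_1}u$$
is nonnegative for all binary words $J$. We may assume $f(\emptyset)\ge0$. It is enough to treat $N=2$, because we can add zero operators.

Put $B_2=uv^T$, $\tilde u=(u,0)$, and
$$A_0(x,y)=(B_0x+B_1y,0),\quad A_1(x,y)=(B_2y,x),\quad\phi(x,y)=v^T(B_0x+B_1y).$$
On vectors $(x,0)$, the words $0$, $10$, $11$ act as $B_0$, $B_1$, $B_2$. The operator $R=A_{011}$ is $z\mapsto\phi(z)\tilde u$. Let $g(I)=\phi(A_I\tilde u)$. The word $I0$ is a concatenation of the words $0$, $10$, $11$, so $g(I)$ is a product of values of $f$. Moreover every $f(J)$ with $J\ne\emptyset$ is a value of $g$. Therefore $f\ge0$ if and only if $g\ge0$.

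Let $M$ be the complex span of the $A_I\tilde u$, modulo the subspace on which all the $\phi A_I$ vanish. This space and the induced operators are computable. If $M=\{0\}$, then $g=0$ and the instance is decided. Otherwise, for each nonzero $z\in M$, some $RA_Iz$ is a nonzero multiple of $\tilde u$, which generates $M$. So the $A_i$ act irreducibly on $M$. Normalize them as in Corollary \ref{corsemi} and pass to a real orthonormal basis. This gives an irreducible row coisometry $V$ with real algebraic entries, and it does not affect the positivity condition. Since $R$ has rank one, the dilation is monic by Proposition \ref{prprox}.

If $g\ge0$, then $\tilde u$ and the vector representing $\phi$ show that $V$ is positive. Conversely, suppose that $\ip{v'}{A_Iu'}\ge0$ for all $I$, with $u',v'\ne0$. By irreducibility there are words $J,J'$ for which $c=\ip{v'}{A_JRA_{J'}u'}$ is nonzero, hence positive. Since $RA_IR=g(I)R$, we get $c\,g(I)\ge0$ for all $I$. So $V$ is positive if and only if $f\ge0$, and Theorem \ref{thuniv} completes the reduction.
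\end{proof}

\end{document}
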